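\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A Short Proof of L\"uck's Formula for the Rationalized\\
$K$-Theory of Classifying Spaces of Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

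\begin{abstract}
Let $G$ be a discrete group whose classifying space for proper actions has a
cocompact model. L\"uck expressed $K^*(BG)\otimes_\Z\Q$ through the cohomology of
$G$ and of the centralizers of its elements of prime power order. We obtain his
formula by writing down a character map and checking it on orbits. Apart from
textbook material we use only Atiyah's completion theorem for a finite group.
The same construction gives the ring structure after complexification.

\smallskip\noindent
Key words: topological $K$-theory, classifying spaces, characters.\\
Mathematics Subject Classification 2020: 55N15, 55R35.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Statements of Results}

We give a short proof of the following theorem of L\"uck \cite[Theorem~0.1]{L07}.

\begin{theorem}[Main result]\label{main}
Let $G$ be a discrete group for which $\underline{E}G$ has a cocompact
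$G$-$CW$-model. For every $n\in\Z$ there is an isomorphism of $\Q$-vector spaces
\begin{multline*}
K^n(BG)\otimes_\Z\Q\ \xrightarrow{\ \cong\ }\\
\prod_{i\in\Z}H^{2i+n}(BG;\Q)\ \times
\prod_{p\text{ prime}}\ \prod_{(g)\in\con_p(G)}\ \prod_{i\in\Z}
H^{2i+n}(BC_G\gen g;\Q_p).
\end{multline*}
\end{theorem}

Here $K^*$ is representable complex $K$-theory, $\Q_p$ is the field of $p$-adic
numbers, $\con_p(G)$ is the set of conjugacy classes of non-trivial elements of
$p$-power order, and $C_G\gen g$ is the centralizer of $g$. A $G$-$CW$-complex is
\emph{proper} if its isotropy groups are finite, and \emph{cocompact}, or
\emph{finite}, if it has finitely many orbits of cells. A model for
$\underline{E}G$ is a proper $G$-$CW$-complex in which each finite subgroup has a
contractible fixed point set.

To treat all factors at once, put
\[
\con_*(G)=\{(1)\}\amalg\coprod_p\con_p(G),\qquad
k_g=\begin{cases}\Q&\text{if }g=1,\\ \Q_p&\text{if }(g)\in\con_p(G).\end{cases}
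\]
A small change in the proof also recovers \cite[Theorem~0.2]{L07}, in the
following form.

\begin{theorem}[Multiplicative structure]\label{mult}
For $G$ as in Theorem~\ref{main} there is an isomorphism of graded $\C$-algebras
\[
K^*(BG)\otimes_\Z\C\ \xrightarrow{\ \cong\ }
\prod_{(g)\in\con_*(G)}\ \prod_{i\in\Z}H^{2i+*}(BC_G\gen g;k_g\otimes_\Q\C),
\]
where the factor belonging to $(g)$ carries the cup product.
\end{theorem}

The one substantial result we quote is the following. Let $R(H)$ be the complex
representation ring of a finite group $H$, and let $I\subseteq R(H)$ be the ideal
of virtual representations of dimension zero.

\begin{theorem}[Atiyah \cite{A61}, see also \cite{AS69}]\label{atiyah}
For a finite group $H$ we have $K^1(BH)=0$, and there is a ring isomorphism
$K^0(BH)\cong\varprojlim_r R(H)/I^r$, natural in $H$.
\end{theorem}

L\"uck's proof rests on his equivariant cohomological Chern character \cite{L05}
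and on the decomposition of Bredon cohomology with coefficients in a Mackey
functor. He identifies the coefficients using pro-modules, Brauer induction, the
double coset formula and comparisons between powers of augmentation ideals.
Earlier, Adem \cite{Ad93} had treated $p$-adic $K$-theory for virtually torsionfree
groups. Joachim and L\"uck \cite{JL13} later refined the formula to a computation
up to finite groups, using pro-modules and a completion theorem for proper
actions. None of these tools is needed here.

The work closest to ours is the character theory of Hopkins, Kuhn and Ravenel
\cite{HKR} and its extension to orbispaces and infinite groups by L\"uck,
Patchkoria and Schwede \cite{LPS}. We borrow its outline: pull back to the product
of $B\gen g$ with the Borel construction of the $g$-fixed point set, and compare two
cohomology theories on orbits. The same outline underlies the Chern character of
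L\"uck and Oliver \cite{LO01}. At height one, \cite[Theorem~B]{LPS} computes the
$p$-adic $K$-theory of $BG$ for a single prime, after extending scalars to
$\Q_p(\zeta_{p^\infty})$. To reach Theorem~\ref{main} from there one must still
descend to $\Q_p$ and reassemble integral $K$-theory from its completions.

Three devices let us construct the rational isomorphism directly. Dold's Chern
character \cite{D62}, applied to the theory $K^*(B\gen g\times-)$, makes a K\"unneth
theorem for $K$-theory unnecessary. Taking the trace against a normal basis element
removes the roots of unity before any topology is done; this replaces the analysis
of the action of $\operatorname{aut}(C)$ on $R(C)$, for cyclic $C$, in
\cite[Section~4]{L07}. Finally, the completion in Theorem~\ref{atiyah} is computed
with a single element, built from the permutation representation on the cosets of
a Sylow subgroup. That representation is a standard tool of induction theory, and
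the answer for finite groups is well known, see \cite[page~125]{JO96} and
\cite[Theorem~0.3]{L07}.

The sections are:

\medskip
\begin{tabular}{ll}
\ref{sec:borel}. & Borel Constructions and Dold's Chern Character\\
\ref{sec:finite}. & The Case of a Finite Group\\
\ref{sec:proof}. & Proof of the Main Result\\
\ref{sec:mult}. & Multiplicative Structures and Further Remarks\\
 & References
\end{tabular}

\section{Borel Constructions and Dold's Chern Character}\label{sec:borel}

We work with compactly generated spaces and take the bar construction as the model
for $EG$, so that $EG$ is functorial in $G$ and compatible with products. Write
$X_{hG}=EG\times_GX$.

Let $X$ be a $G$-$CW$-complex, let $g\in G$ have finite order, and abbreviate
$Z_g=C_G\gen g$. The fixed point set $X^g$ is a $Z_g$-$CW$-complex on which $\gen g$
acts trivially. So the homomorphism $\gen g\times Z_g\to G$, $(c,z)\mapsto cz$, and
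the inclusion $X^g\subseteq X$ induce a map, natural in $X$,
\begin{equation}\label{mu}
\mu_g\colon B\gen g\times(X^g)_{hZ_g}=(X^g)_{h(\gen g\times Z_g)}\longrightarrow X_{hG}.
\end{equation}

\begin{lemma}\label{orbit}
Let $X=G/H$ for a finite subgroup $H\subseteq G$, so that $X_{hG}\simeq BH$.
\begin{enumerate}
\item The path components of $(X^g)_{hZ_g}$ are rationally acyclic. They correspond
bijectively to those conjugacy classes $(h)$ of $H$ for which $h$ is conjugate to
$g$ in $G$.
\item If $y$ lies in the component belonging to $(h)$, then the restriction of
$\mu_g$ to $B\gen g\times\{y\}$ is homotopic to the map $B\gen g\to BH$ induced by
$g\mapsto h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $X^g=\{aH\mid a^{-1}ga\in H\}$ is a discrete $Z_g$-set with finite
stabilizers. Hence $(X^g)_{hZ_g}$ is a disjoint union of classifying spaces of
finite groups, one for each orbit. Send the orbit of $aH$ to the class of $a^{-1}ga$
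in $H$. This is well defined and hits exactly the classes in question. It is
injective, since $b^{-1}gb=s^{-1}a^{-1}gas$ with $s\in H$ implies $asb^{-1}\in Z_g$.

(b) The space $X_{hG}$ is the classifying space of the action groupoid of $G/H$, and
$BH\simeq X_{hG}$ is the inclusion of the automorphism group of the object $1H$. We
may take $y$ to be the vertex $aH$. The map in question is then induced by the
inclusion of $\gen g$ into the automorphism group of $aH$. The morphism
$a\colon 1H\to aH$ gives a natural isomorphism between this functor and the
homomorphism $\gen g\to H$, $g\mapsto a^{-1}ga$.
\end{proof}

The next lemma is due to Dold \cite{D62}. We include its proof.

\begin{lemma}\label{dold}
Let $\calh^*$ be a cohomology theory on $CW$-pairs, let $V$ be a $\Q$-vector space,
and let $\tau\colon\calh^0(\pt)\to V$ be additive. Then there is a natural
transformation of cohomology theories $D_\tau\colon\calh^*(-)\to H^*(-;V)$ which
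equals $\tau$ on $\calh^0(\pt)$.
\end{lemma}

\begin{proof}
It suffices to consider the reduced theories on pointed $CW$-complexes $Y$. By
Serre's theorem \cite{S53}, the stable Hurewicz map
$\pi^s_m(Y)\otimes_\Z\Q\to\widetilde H_m(Y;\Q)$ is bijective. Hence
$\widetilde H^m(Y;V)=\hom_\Z(\pi_m^s(Y),V)$. For $x\in\widetilde\calh^m(Y)$ and
$\alpha\in\pi_m^s(Y)$, the pullback
$\alpha^*x\in\widetilde\calh^m(S^m)=\calh^0(\pt)$ is additive in both variables. Put
\[
D_\tau(x)(\alpha)=\tau(\alpha^*x).
\]
This is natural in $Y$ and commutes with suspension, hence with boundary maps.
\end{proof}

\section{The Case of a Finite Group}\label{sec:finite}

For each prime $p$ we make the following choices once and for all, and suppress $p$
from their notation. Embed the field $\overline\Q\subseteq\C$ of algebraic numbers
into an algebraic closure $\overline\Q_p$. For $m\ge1$ let $F_m=\Q_p(\zeta_m)$, where
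$\zeta_m$ is a primitive $m$-th root of unity. By the normal basis theorem we can
choose $\theta_m\in F_m$ whose Galois conjugates form a $\Q_p$-basis of $F_m$. We
take $\theta_1=1$.

Let $H$ be a finite group and let $h\in H$ have order $m$. Evaluating characters at
$h$ gives a homomorphism of $\Q_p$-algebras $R(H)\otimes_\Z\Q_p\to F_m$,
$x\mapsto x(h)$. Since the character table is an invertible matrix, $x$ is
determined by its values. Define
\[
t_h\colon R(H)\otimes_\Z\Q_p\to\Q_p,\qquad
t_h(x)=\tr_{F_m/\Q_p}\bigl(\theta_m\cdot x(h)\bigr).
\]

\begin{lemma}\label{trace}
\begin{enumerate}
\item If $t_{h'}(x)=0$ for all generators $h'$ of $\gen h$, then $x(h)=0$.
\item The map $(t_h)\colon R(H)\otimes_\Z\Q_p\to\prod_{(h)}\Q_p$, where $(h)$ runs
through all conjugacy classes of $H$, is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma\in\operatorname{Gal}(F_m/\Q_p)$. Then $\sigma^{-1}(\zeta_m)=\zeta_m^j$
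for some $j$ prime to $m$, and so $\sigma^{-1}(x(h))=x(h^j)$. Therefore
$\tr\bigl(\sigma(\theta_m)\cdot x(h)\bigr)=t_{h^j}(x)=0$. The elements
$\sigma(\theta_m)$ span $F_m$ and the trace form is non-degenerate, so $x(h)=0$.

(b) The map is injective by (a), and both sides have the same dimension.
\end{proof}

We now define additive maps $\tau_h\colon K^0(BH)\to k_h$ for $(h)\in\con_*(H)$. Let
$\tau_1$ be the virtual dimension. If $h$ has order $m=p^d>1$, let $\mm$ be the
maximal ideal of the ring of integers of $F_m$. Since $\zeta_m\equiv1\bmod\mm$, we
have $x(h)\in\mm$ for $x\in I$. Hence
\begin{equation}\label{cont}
x(h)\in\mm^r\qquad\text{for }x\in I^r.
\end{equation}
By Theorem~\ref{atiyah}, evaluation at $h$ therefore extends continuously from $R(H)$
to a ring homomorphism $K^0(BH)\to F_m$. We still write it as $x\mapsto x(h)$, and put
$\tau_h(x)=\tr_{F_m/\Q_p}(\theta_m\cdot x(h))$. For an injective homomorphism
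$\varphi\colon H'\to H$ and $(h')\in\con_*(H')$ we have
\begin{equation}\label{natural}
\tau_{h'}\circ(B\varphi)^*=\tau_{\varphi(h')},
\end{equation}
since this holds on the dense image of $R(H)$.

\begin{theorem}[Finite groups]\label{finite}
For every finite group $H$ the maps $\tau_h$ induce an isomorphism
\[
K^0(BH)\otimes_\Z\Q\ \xrightarrow{\ \cong\ }\prod_{(h)\in\con_*(H)}k_h.
\]
\end{theorem}

\begin{proof}
The map $\tau_1$ has image $\Z$ and kernel $\widehat I=\varprojlim_r I/I^r$. So we
have to show that the remaining $\tau_h$ identify $\widehat I\otimes_\Z\Q$ with
$\prod_p\prod_{\con_p(H)}\Q_p$.

First we separate the primes. The regular representation $\rho$ annihilates $I$, so
$|H|\cdot x=(|H|-\rho)\cdot x\in I^2$ for $x\in I$. Thus $I/I^r$ is a finite group
annihilated by $|H|^{r-1}$. Its $p$-primary part is $I_p/I_p^r$, where $I_p$ denotes
the ideal $I\otimes_\Z\Z_p$ of $R(H)\otimes_\Z\Z_p$. As $I_p$ is compact in the
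$p$-adic topology, it surjects onto $\varprojlim_r I_p/I_p^r$. Consequently
\begin{equation}\label{split}
\widehat I=\prod_{p\,\mid\,|H|}I_p/J_p,\qquad\text{where }J_p=\bigcap_{r\ge1}I_p^r.
\end{equation}
For $(h)\in\con_p(H)$, evaluation at $h$ on $\widehat I$ is the limit of the maps
$I/I^r\to\mm/\mm^r$ given by \eqref{cont}, whose targets are finite $p$-groups. Hence
$\tau_h$ is induced by $t_h$ on the factor $I_p/J_p$ and vanishes on the other
factors. It remains to prove that the map
\[
t=(t_h)\colon I_p\longrightarrow\prod_{(h)\in\con_p(H)}\Q_p
\]
is rationally surjective and that its kernel is contained in $J_p$. The first claim
follows from Lemma~\ref{trace}~(b), because $I_p\otimes_\Z\Q=\ker(t_1)$.

Suppose that $x\in I_p$ and $t(x)=0$. Then $x(1)=0$, and by Lemma~\ref{trace}~(a) the
function $x$ vanishes at all other elements of $p$-power order as well. Choose a Sylow
$p$-subgroup $P\subseteq H$. Its index is a unit in $\Z_p$, so we can form
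\[
e=1-\frac{[\C[H/P]]}{[H:P]}\ \in I_p.
\]
If the order of $h$ is not a power of $p$, then $h$ has no fixed point in $H/P$, and
$e(h)=1$. Comparing values gives $x=ex$. Hence $x=e^rx\in I_p^r$ for all $r$, that is,
$x\in J_p$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

Let $G$ be any discrete group, and fix a representative $g$ of each class in
$\con_*(G)$. Apply Lemma~\ref{dold} to the cohomology theory $K^*(B\gen g\times-)$ and
to $\tau_g\colon K^0(B\gen g)\to k_g$. For a $G$-$CW$-complex $X$, Bott periodicity and
the map \eqref{mu} then give
\[
K^n(X_{hG})\cong K^{2i+n}(X_{hG})
\xrightarrow{\mu_g^*}K^{2i+n}\bigl(B\gen g\times(X^g)_{hZ_g}\bigr)
\xrightarrow{D_{\tau_g}}H^{2i+n}\bigl((X^g)_{hZ_g};k_g\bigr).
\]
These composites are the components of a $\Q$-linear map
\[
\ch^n(X)\colon K^n(X_{hG})\otimes_\Z\Q\longrightarrow
\prod_{(g)\in\con_*(G)}\ \prod_{i\in\Z}H^{2i+n}\bigl((X^g)_{hZ_g};k_g\bigr).
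\]
The same formula defines $\ch^n(X,A)$ for $G$-$CW$-pairs. Source and target have long
exact sequences of pairs, since $-\otimes_\Z\Q$ and products are exact. Each of the
three maps above is natural and commutes with boundary maps, so the same holds for
$\ch^*$.

\begin{theorem}[Finite proper $G$-$CW$-complexes]\label{general}
The map $\ch^n(X)$ is bijective for every finite proper $G$-$CW$-complex $X$ and every
$n\in\Z$.
\end{theorem}

\begin{proof}
First let $X=G/H$ with $H$ finite. For odd $n$ the source vanishes by
Theorem~\ref{atiyah} and the target by Lemma~\ref{orbit}~(a). For even $n$ we may
assume $n=0$. Each class in $\con_*(H)$ lies in exactly one class in $\con_*(G)$. So
by Lemma~\ref{orbit}~(a) the target is $\prod_{(h)\in\con_*(H)}k_h$, and the coordinate
at $(h)$ is obtained by restricting to a point $y$ of the corresponding path component.
Since $D_{\tau_g}$ is natural and equals $\tau_g$ on a point, Lemma~\ref{orbit}~(b) and
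\eqref{natural} show that this coordinate of $\ch^0(G/H)$ is
\[
\tau_g\circ(B\varphi)^*=\tau_h,\qquad\text{where }\varphi\colon\gen g\to H,\ g\mapsto h.
\]
Thus $\ch^0(G/H)$ is the isomorphism of Theorem~\ref{finite}.

Now use induction on the number of orbits of cells, starting with $X=\emptyset$. If $X$
is obtained from $A$ by attaching $G/H\times D^r$, then $X^g$ is obtained from $A^g$ by
attaching $(G/H)^g\times D^r$. Excision and suspension identify $\ch^n(X,A)$ with
$\ch^{n-r}(G/H)$, which is bijective. The Five Lemma completes the induction step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general} to a finite model $X$ for $\underline EG$. The spaces $X$
and $X^g$ are contractible, so $X_{hG}\simeq BG$ and $(X^g)_{hZ_g}\simeq BC_G\gen g$.
The factor belonging to $g=1$ is $\prod_{i\in\Z}H^{2i+n}(BG;\Q)$.
\end{proof}

\section{Multiplicative Structures and Further Remarks}\label{sec:mult}

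The trace is the only part of the construction that does not respect products. After
complexification it can be left out.

\begin{proof}[Proof of Theorem~\ref{mult}]
For $m=p^d$ the $m$-th cyclotomic polynomial is irreducible over $\Q_p$, so
$F_m=\Q_p\otimes_\Q\Q(\zeta_m)\subseteq\Q_p\otimes_\Q\C$. For $H$ finite and
$(h)\in\con_*(H)$, evaluation at $h$ is therefore a ring homomorphism
$\chi_h\colon K^0(BH)\to k_h\otimes_\Q\C$, where $\chi_1$ is the virtual dimension.
These maps satisfy the analogue of \eqref{natural}. We claim that they induce an
isomorphism
\begin{equation}\label{complex}
K^0(BH)\otimes_\Z\C\ \xrightarrow{\ \cong\ }\prod_{(h)\in\con_*(H)}k_h\otimes_\Q\C.
\end{equation}
As before, we can restrict to $\widehat I$ and treat the factors of \eqref{split}
separately. Put $W=(I_p/J_p)\otimes_\Z\Q$ and $F=F_{|P|}$, with $P$ a Sylow
$p$-subgroup. Evaluation gives an $F$-linear map
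$W\otimes_{\Q_p}F\to\prod_{\con_p(H)}F$. It is surjective, since this can be checked
over $\overline\Q_p$, and $I\otimes_\Z\overline\Q_p$ consists of all class functions
vanishing at $1$. By the proof of Theorem~\ref{finite} both sides have the same
dimension, so it is bijective. Extending scalars from $F$ to $\Q_p\otimes_\Q\C$ turns
the source into $W\otimes_\Q\C$ and proves the claim.

Now repeat Section~\ref{sec:proof} with $\chi_g$, $-\otimes_\Z\C$ and \eqref{complex}
in place of $\tau_g$, $-\otimes_\Z\Q$ and Theorem~\ref{finite}. This gives the asserted
isomorphism additively. As $\mu_g^*$ is a ring homomorphism, it remains to see that the
unit preserving map
\[
K^*(B\gen g\times Y)\longrightarrow\prod_{i\in\Z}H^{2i+*}(Y;k_g\otimes_\Q\C)
\]
given by Bott periodicity and $D_{\chi_g}$ respects products. By naturality for the
diagonal of $Y$ it suffices to consider external products $x\times x'$. By the K\"unneth
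theorem for rational homology it suffices to evaluate on smash products
$\alpha\wedge\alpha'$ of stable homotopy classes. There we have
\[
(\alpha\wedge\alpha')^*(x\times x')=\pm\,\alpha^*x\cdot\alpha'^*x'
\quad\text{in }K^*(B\gen g),
\]
with the same Koszul sign as in ordinary cohomology. Since $K^*(B\gen g)$ vanishes in
odd degrees and $\chi_g$ is multiplicative, the assertion follows.
\end{proof}

\begin{remark}[Comparison with L\"uck's product formula]
Write an element of the target of Theorem~\ref{mult} as $(a,(w_g)_{g\ne1})$, and
introduce the coordinates $u_g=w_g-a|_{BC_G\gen g}$. The componentwise product becomes
\[
(a,u_g)\cdot(b,v_g)=(ab,\ av_g+u_gb+u_gv_g),
\]
which is the form used in \cite[Theorem~0.2]{L07}.
\end{remark}

\begin{remark}[The role of cocompactness]
Cocompactness enters only in the induction over cells in Theorem~\ref{general}. Some
finiteness hypothesis is necessary, because $-\otimes_\Z\Q$ does not commute with
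infinite products; see \cite[Section~7]{L07} for an example. A supplement in
\cite[Section~6]{L07} replaces cocompactness by a list of homological finiteness
conditions. We do not treat that variant here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad93} A.~Adem, Characters and $K$-theory of discrete groups,
\emph{Invent. Math.} 114 (1993), 489--514.

\bibitem{A61} M.~F. Atiyah, Characters and cohomology of finite groups,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 9 (1961), 23--64.

\bibitem{AS69} M.~F. Atiyah and G.~B. Segal, Equivariant $K$-theory and completion,
\emph{J. Differential Geometry} 3 (1969), 1--18.

\bibitem{D62} A.~Dold, Relations between ordinary and extraordinary homology,
in \emph{Colloquium on Algebraic Topology}, Aarhus, 1962, 2--9.

\bibitem{HKR} M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel, Generalized group characters
and complex oriented cohomology theories, \emph{J. Amer. Math. Soc.} 13 (2000), 553--594.

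\bibitem{JO96} S.~Jackowski and B.~Oliver, Vector bundles over classifying spaces of
compact Lie groups, \emph{Acta Math.} 176 (1996), 109--143.

\bibitem{JL13} M.~Joachim and W.~L\"uck, Topological $K$-(co)homology of classifying
spaces of discrete groups, \emph{Algebr. Geom. Topol.} 13 (2013), 1--34.

\bibitem{L05} W.~L\"uck, Equivariant cohomological Chern characters,
\emph{Internat. J. Algebra Comput.} 15 (2005), 1025--1052.

\bibitem{L07} W.~L\"uck, Rational computations of the topological $K$-theory of
classifying spaces of discrete groups, \emph{J. Reine Angew. Math.} 611 (2007),
163--187. Numbering as in arXiv:math/0507237.

\bibitem{LO01} W.~L\"uck and B.~Oliver, Chern characters for the equivariant $K$-theory
of proper $G$-CW-complexes, in \emph{Cohomological Methods in Homotopy Theory},
Progr. Math. 196, Birkh\"auser, 2001, 217--247.

\bibitem{LPS} W.~L\"uck, I.~Patchkoria and S.~Schwede, Character theory and Euler
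characteristic for orbispaces and infinite groups, arXiv:2410.14510, 2024.

\bibitem{S53} J.-P. Serre, Groupes d'homotopie et classes de groupes ab\'eliens,
\emph{Ann. of Math.} 58 (1953), 258--294.

\end{thebibliography}
\end{document}
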